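\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\sH}{\mathfrak H}
\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jordan-like decompositions up to given rank]
{Jordan-like decompositions of linear relations up to perturbations of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

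\begin{abstract}
A linear relation in a finite-dimensional space splits into singular chains,
Jordan chains, and shift chains, and its Weyr characteristic tells which
splitting it has. Here it is determined, for every linear relation and every
$r\ge0$, which Jordan-like decompositions can be reached by a perturbation of
rank at most $r$. The case $r=0$ is the classification by the Weyr
characteristic. Beyond it, only $r=1$ had been settled for arbitrary
relations. The same method gives necessary and sufficient conditions for the
bounded rank perturbation problem and for the general completion problem for
matrix pencils, with no restriction on the pencils. The conditions ask for four
finite lists of integers which pass explicit tests. Unless
$\mathrm P=\mathrm{NP}$, they cannot be replaced by conditions that are
checkable in polynomial time: all three problems are shown to be NP-complete,
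even if the canonical forms are written out in full.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $A'$ be complex square matrices of the same size, and let
$W_k(\lambda)$ and $W'_k(\lambda)$ count their Jordan blocks of size at least
$k$ at $\lambda$. By Jordan's theorem, $A$ and $A'$ are similar precisely when
these Weyr characteristics agree. This theorem has a sharp quantitative form,
which follows from the work of Silva \cite{Silva} and Zaballa \cite{Zaballa}:
\begin{equation}\label{matrixcase}
 \min_{T}\,\rank (A-TA'T^{-1})=\max_{\lambda,k}|W_k(\lambda)-W'_k(\lambda)|,
\end{equation}
where $T$ runs through the invertible matrices.

Now let $A$ be a linear relation in a finite-dimensional complex space $\sH$,
that is, a subspace of $\sH\times\sH$. Berger, de Snoo, Trunk, and Winkler
\cite{BSTW}, continuing \cite{SSW}, proved that $A$ is a reducing sum of a
completely singular part, a Jordan part, and a multishift. The decomposition is
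described by a triple $(x,W,y)$, called here the \emph{type} of $A$: the lists
$x$ and $y$ contain the lengths of the singular chains and of the shift chains,
and $W$ is the Weyr characteristic of the Jordan part. Two relations have the
same type if and only if they are strictly equivalent, i.e.,
$A=TA'T^{-1}$ for some invertible $T$; see \cite[Section~6]{BSTW} and
\cite{GMPT}.

This paper proves the corresponding sharp quantitative form for relations.
The rank of a perturbation is
\[
 r(A,A')=\max\Big\{\dim\frac{A}{A\cap A'},\ \dim\frac{A'}{A\cap A'}\Big\},
\]
which for matrices is $\rank(A-A')$. For arbitrary relations $A$ and $A'$ in
$\sH$, of types $(x,W,y)$ and $(x',W',y')$, the main result is the identity
\begin{equation}\label{mainformula}
 \min_T\, r(A,TA'T^{-1})=\min_{(a,b,c,d)}\max\{\#b+\#c,\ \#a+\#d\};
\end{equation}
see Theorem~\ref{main}. Here $a,b,c,d$ are finite lists of nonnegative
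integers, $\#$ is the number of entries, and two kinds of conditions are
imposed. The lists $a\cup c$ and $b\cup d$ must satisfy majorization
inequalities given by $W-W'$. The pair $(a,b)$ must pass a scalar recursion
given by $x$ and $x'$, and $(c,d)$ must pass the same recursion for $y$ and
$y'$. The value $0$ in \eqref{mainformula} corresponds to the classification
in \cite{BSTW,GMPT}, which is taken as the starting point.

If $x=x'$, for instance for operators defined on subspaces, the optimal lists
can be written down; see Corollary~\ref{explicit}. One would like to do this in
general and so obtain a formula as direct as \eqref{matrixcase}. The second
result shows that this cannot be expected: \emph{to decide whether the number
\eqref{mainformula} is at most a given $r$ is NP-complete}; see
Theorem~\ref{np}.

Bounds for the change of the Jordan structure of relations under finite rank
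perturbations appear in \cite{LMPTW}. The closest earlier result is the solution
for $r=1$ by Baraga\~na, Mart\'{\i}nez Per\'{\i}a, Roca, and Trunk \cite{BMRT}.
For matrix pencils the analogous \emph{bounded rank perturbation problem} has
been solved for regular pencils \cite{BR19}, for rank one \cite{BR20,DS20},
and, by Dodig and Sto\v{s}i\'c, for pencils of full rank \cite{DS23}, for
pencils without eigenvalues \cite{DS25a}, and for the least conceivable rank
\cite{DS25b}; the general case is discussed in \cite{DS25c}. The \emph{general
completion problem} of Loiseau, Mondi\'e, Zaballa, and Zagalak \cite{LMZZ} asks
when one pencil is a subpencil of another. Its solved cases include completion
by rows only \cite{D10} and completion by a minimal number of rows and columns
\cite{DS19}. To my knowledge both problems were open in general.
Corollary~\ref{pencils} gives a criterion for each of them, and both turn out
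to be NP-complete.

Section~\ref{S:prelim} fixes the notation, and Section~\ref{S:one} describes
the effect of a single row or column. Sequences of such changes are studied for
the Jordan part in Section~\ref{S:jordan} and for the other two parts in
Section~\ref{S:links}. Section~\ref{S:schemes} joins the resulting conditions
and shows that their interaction encodes satisfiability. The main theorems are
proved in Section~\ref{S:main}, which ends with remarks on other fields and on
the origin of the tools.

\section{Preliminaries}\label{S:prelim}

\subsection{Lists}
A \emph{list} $a$ is a finite, possibly empty, multiset of integers. It has
$\#a$ entries, their sum is $|a|$, and the sum of the $k$ smallest ones is
$\sigma_k(a)$. Union with multiplicities is written $a\cup b$, and $a\pm1$ is
formed entrywise. With $t_+=\max\{t,0\}$ and $\nabla f(t)=f(t)-f(t-1)$, put
\[
 h_a(t)=\sum_i(t-a_i)_+,\quad t\in\dZ,\qquad\text{so that}\qquad
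 \nabla h_a(t)=\#\{i:\,a_i<t\}.
\]
The second difference of $h_a$ at $t$ is the multiplicity of $t$ in $a$. Hence
$h_a$ determines $a$, and every convex function $\dZ\to\dZ$ which vanishes near
$-\infty$ and is affine near $+\infty$ is of this form.

\subsection{The type of a linear relation}
By \cite[Theorem~6.1]{BSTW} and the description of the summands given there,
for a linear relation $A$ the space $\sH$ has a basis consisting of chains
$v_1,\dots,v_k$, such that $A$ is spanned by the following pairs:
\begin{itemize}
\item $(0,v_1),(v_1,v_2),\dots,(v_{k-1},v_k),(v_k,0)$ for a singular chain;
\item $(v_i,\lambda v_i+v_{i-1})$, $1\le i\le k$, with $v_0=0$, for a Jordan
chain at $\lambda\in\dC$;
\item $(0,v_1),(v_1,v_2),\dots,(v_{k-1},v_k)$ for a Jordan chain at $\infty$;
\item $(v_1,v_2),\dots,(v_{k-1},v_k)$ for a shift chain.
\end{itemize}
The number $k\ge1$ is the \emph{length} of the chain. A complement of
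$\dom A+\ran A$ is accounted for by shift chains of length one. Let $x$ and $y$
list the lengths of the singular chains and of the shift chains, and let
$W_k(\lambda)$ count the Jordan chains at $\lambda$ of length at least $k$.
The \emph{type} of $A$ is $(x,W,y)$. In terms of the Weyr characteristics
$(B_k)$ and $(C_k)$ of \cite{BSTW}, the list $x$ has $B_k$ entries $\ge k$ and
the list $y$ has $C_k$ entries $\ge k+1$, for $k\ge1$.

It is convenient to regard $W$ as a finitely supported function on
\[
 \Omega=(\dC\cup\{\infty\})\times\{1,2,\dots\}
\]
and to write $|W|$ for the sum of its values. Then
\begin{equation}\label{dims}
 \dim\sH=|x|+|W|+|y|,\qquad \dim A=\dim\sH+\#x-\#y .
\end{equation}
A \emph{strip of size $w$} is the indicator function of a subset of $\Omega$
with $w$ elements.

\subsection{Matrix pencils}
A \emph{pencil} is an $m\times n$ matrix $P=\xi E-\eta F$ of linear forms in
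$\xi,\eta$, where $m=0$ or $n=0$ is allowed. Its rank is taken over
$\dC(\xi,\eta)$. A \emph{subpencil} of $P$ is a pencil $XPY$ with constant
matrices $X$ and $Y$, where $X$ is surjective and $Y$ is injective. If both are
invertible, the pencils are \emph{strictly equivalent}. Rows and columns are
always appended or deleted up to strict equivalence. Thus the subpencils of $P$
are the pencils which arise from $P$ by deletions.

By Kronecker's theorem \cite[Chapter~XII]{G}, $P$ is strictly equivalent to a
direct sum, unique up to order, of Jordan blocks, blocks of sizes
$x_i\times(x_i+1)$ with $x_i\ge0$, and blocks of sizes $y_i\times(y_i-1)$ with
$y_i\ge1$. Each block has full rank. This defines the type $(x,W,y)$ of $P$,
and $m=|x|+|W|+|y|$. An entry $x_i=0$ is a zero column and an entry $y_i=1$ is
a zero row. The transposed pencil has type $(y-1,W,x+1)$.

For a relation $A$, the two coordinate projections $E,F:A\to\sH$ define a
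pencil $P_A$. The chain basis shows that $P_A$ and $A$ have the same type;
cf.\ \cite{BTW}.

\subsection{Kernel and cokernel}
Only basic facts about coherent sheaves on the projective line will be used.
Every vector bundle is of the form $\cO(a)=\bigoplus_i\cO(a_i)$ for a unique
list $a$. The line bundle $\cO(e)$ has $(e+1)_+$ independent sections, and
$H^1(\cO(e))=0$ for $e\ge-1$. The functor $H^1$ is right exact and vanishes on
torsion sheaves.

A pencil of type $(x,W,y)$ is a morphism $P:\cO^n\to\cO(1)^m$, and inspection
of the Kronecker blocks gives
\begin{equation}\label{kercoker}
 \ker P\cong\cO(x)^\vee,\qquad \coker P\cong\cT_W\oplus\cO(y).
\end{equation}
Here $\cT_W$ is the torsion sheaf with one cyclic summand of length $k$ at
$\lambda$ for each Jordan block of size $k$ at $\lambda$. Hence kernel and
cokernel determine $P$ up to strict equivalence.

A list $\tilde x$ is said to \emph{extend $x$ by $e\in\dZ$} if there is an
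exact sequence
\[
 0\to\cO(e)\to\cO(\tilde x)\to\cO(x)\to0 .
\]
This property is preserved if the same entries are appended to both lists, or
if the same integer is added to $e$ and to all entries. No entry of $\tilde x$
is smaller than all entries of $x\cup(e)$, since the projection onto the
corresponding summand would vanish.

\section{The effect of a single row or column}\label{S:one}

The content of this section is known in the language of invariant factors and
minimal indices; see \cite{D10,BR20}. Proofs are included, because the
formulation by extensions is the one needed later.

\begin{lemma}\label{pieri}
The sheaf $\cT_{\tilde W}$ embeds in $\cT_W$ with a quotient that is cyclic at
every point if and only if $W-\tilde W$ is a strip.
\end{lemma}

\begin{proof}
Work at one point $\lambda$, with local parameter $\pi$ and stalks $\tilde M$
and $M$. The number $W_k(\lambda)$ is both the dimension of the socle and the
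minimal number of generators of $\pi^{k-1}M$. If $\tilde M\subset M$ has cyclic
quotient, then so has $\pi^{k-1}\tilde M\subset\pi^{k-1}M$. Therefore
$\tilde W_k(\lambda)\le W_k(\lambda)\le\tilde W_k(\lambda)+1$.

Conversely, these inequalities say that the block sizes interlace:
$\nu_1\ge\tilde\nu_1\ge\dots\ge\nu_l\ge\tilde\nu_l\ge0$. Let $v_i$ generate the
summand of $M$ of length $\nu_i$, and put $v_{l+1}=0$. The element
$\pi^{\nu_i-\tilde\nu_i}v_i-v_{i+1}$ is annihilated by $\pi^{\tilde\nu_i}$, so
these $l$ elements generate a homomorphic image $M_0$ of $\tilde M$. The module
$M/M_0$ is generated by $v_1$. Its defining relations are $\pi^wv_1=0$ with
$w=\sum_i(\nu_i-\tilde\nu_i)$, and the analogous relations with the exponents
$\nu_i+\sum_{j<i}(\nu_j-\tilde\nu_j)\ge w$. Thus $M/M_0$ has length $w$, and a
comparison of lengths gives $M_0\cong\tilde M$.
\end{proof}

\begin{proposition}\label{onestep}
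Let $P$ and $\tilde P$ have the types $(x,W,y)$ and
$(\tilde x,\tilde W,\tilde y)$. Then $\tilde P$ arises from $P$ by one of the
following operations if and only if $W-\tilde W$ is a strip, say of size $w$,
and the corresponding condition on the right holds:
\begin{center}
\begin{tabular}{lll}
{\rm(i)} & append a column, same rank: &
 $\tilde y=y$, $\tilde x$ extends $x$ by $w$;\\
{\rm(ii)} & delete a row, rank drops: &
 $\tilde y=y$, $\tilde x$ extends $x$ by $w-1$;\\
{\rm(iii)} & delete a column, rank drops: &
 $\tilde x=x$, $\tilde y$ extends $y$ by $w$;\\
{\rm(iv)} & append a row, same rank: &
 $\tilde x=x$, $\tilde y$ extends $y$ by $w+1$.
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Transposition turns (iii) into (ii) and (iv) into (i). Put $\varepsilon=0$ in
case (iii) and $\varepsilon=1$ in case (iv).

\medskip\noindent
\emph{Step 1}: The operation is possible if and only if $\tilde x=x$ and there
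is an exact sequence
\begin{equation}\label{ses}
 0\to\cO(\varepsilon)\to\coker\tilde P\to\coker P\to0 .
\end{equation}
Indeed, given the operation, the snake lemma yields
\[
 0\to\ker\tilde P\to\ker P\to\cO(\varepsilon)\to\coker\tilde P\to\coker P\to0.
\]
The kernels have equal rank, so the map into $\cO(\varepsilon)$ is zero.

Conversely, let \eqref{ses} be given. If $\varepsilon=0$, the section
$\cO\to\coker\tilde P$ lifts to $\cO(1)^{\tilde m}$, where $\tilde m$ is the
number of rows of $\tilde P$, because the image of $\tilde P$ is a quotient of a
trivial bundle and has vanishing $H^1$. Appending the lift to $\tilde P$ as a
column gives a pencil with kernel $\ker\tilde P$ and cokernel $\coker P$. It is
strictly equivalent to $P$ by \eqref{kercoker}.

If $\varepsilon=1$, the surjection $\cO(1)^m\to\coker P$ lifts to
$\coker\tilde P$, since $H^1(\cO)=0$. Together with \eqref{ses} this gives a
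surjection $\cO(1)^{m+1}\to\coker\tilde P$ whose kernel projects isomorphically
onto the image of $P$. Hence $P$ lifts to a pencil with one more row, with
kernel $\ker P$ and cokernel $\coker\tilde P$.

\medskip\noindent
\emph{Step 2}: A sequence \eqref{ses} induces an injection
$\cT_{\tilde W}\to\cT_W$ and a surjection $\rho:\cO(\tilde y)\to\cO(y)$, whose
kernel $\cL$ is a line bundle. The snake lemma gives
\[
 0\to\cO(\varepsilon)\to\cL\to\cT_W/\cT_{\tilde W}\to0 .
\]
By Lemma~\ref{pieri}, $W-\tilde W$ is a strip, and $\deg\cL=w+\varepsilon$.

Conversely, let such a strip and a surjection $\rho$ with kernel
$\cL=\cO(w+\varepsilon)$ be given. Embed $\cT_{\tilde W}$ as in
Lemma~\ref{pieri} and choose a surjection $\cL\to\cT_W/\cT_{\tilde W}$. As
$\operatorname{Ext}^1$ from a vector bundle to a torsion sheaf vanishes, this
map lifts to $\cT_W$ and then extends to $\varphi:\cO(\tilde y)\to\cT_W$. The
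morphism
\[
 \cT_{\tilde W}\oplus\cO(\tilde y)\to\cT_W\oplus\cO(y),\qquad
 (u,v)\mapsto(u+\varphi v,\rho v),
\]
is surjective. Its kernel is isomorphic to that of
$\cL\to\cT_W/\cT_{\tilde W}$, which is $\cO(\varepsilon)$.
\end{proof}

Every way to append or delete one row or column is one of (i)--(iv) or the
reverse of one of them. The constructions below may pass through \emph{formal
types}, in which $x$ may also contain entries $-1$ and $y$ may also contain
entries $0$. A \emph{formal step} is a passage between formal types which
satisfies the conditions of one of (i)--(iv), or the reverse of such a passage.
It is counted as the corresponding row or column operation.

\begin{lemma}\label{formal}
Assume that a sequence of formal steps, with $p$ row deletions and $q$ column
deletions, leads from the type of an $m\times n$ pencil $P$ to the type of a
pencil $P'$. Then $P$ and $P'$ have a common subpencil with at least $m-p$ rows
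and at least $n-q$ columns.
\end{lemma}

\begin{proof}
\emph{Step 1}: Fix a large integer $N$. If a formal type in the sequence has
$i$ entries $-1$ in $x$ and $j$ entries $0$ in $y$, remove them, and append
$N-j$ entries $0$ to $x$ and $N-i$ entries $1$ to $y$. The result is the type of
a pencil. It will be shown that each formal step becomes an actual operation of
the kind as which it is counted.

Let $\tilde y$ extend $y$ by $e\ge0$. As $H^1(\cO(e))=0$, the summands $\cO$ of
$\cO(y)$ split off from the extension, so one may assume that $y$ has positive
entries. If $\tilde y$ has positive entries too, then
Proposition~\ref{onestep} applies. Otherwise there is a projection
$\cO(\tilde y)\to\cO$. It does not factor through $\cO(y)$, so it is nonzero on
$\cO(e)$. Hence $e=0$, the extension splits, and $\tilde y=y\cup(0)$. The step
is then of kind (iii) with $w=0$, and for the associated pencils it is the
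deletion of a zero column. The same argument, applied to $x+1$, shows that the
only exceptional step for $x$ is of kind (ii) and deletes a zero row.

\medskip\noindent
\emph{Step 2}: Thus actual operations lead from $P\oplus0_{N\times N}$ to
$P'\oplus0_{N\times N}$. Along the way, keep a common subpencil $S=XQY$ of the
initial pencil and the current pencil $Q$. Appending a row or column to $Q$ does
not affect $S$. If $Q$ is restricted to a hyperplane $V$, restrict $S$ to
$Y^{-1}V$, which costs at most one column. Row deletions are treated by
transposition. In the end $S$ has at least $m+N-p$ rows and $n+N-q$ columns.

\medskip\noindent
\emph{Step 3}: Let $S$ be a common subpencil of $[\,Q_1\ 0\,]$ and
$[\,Q_2\ 0\,]$, where $0$ is one column. Then $S=X_iQ_iY_i$ with $X_i$
surjective and $\dim\ker Y_i\le1$ for $i=1,2$. The restriction of $S$ to a
subspace of codimension at most one which meets both kernels trivially is a
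common subpencil of $Q_1$ and $Q_2$. Apply this $N$ times to columns and $N$
times to rows.
\end{proof}

\section{The Jordan part}\label{S:jordan}

Each operation changes $W$ by a strip. The following notion describes which
strip sizes suffice to remove the excess of $W$ over $W'$.

\begin{definition}\label{cover}
A list $e$ of nonnegative integers \emph{covers} $(W,W')$ if
\begin{equation}\label{coverineq}
 \sigma_{\#e-j}(e)\ \ge\ \sum_{\lambda,k}\big(W_k(\lambda)-W'_k(\lambda)-j\big)_+,
 \qquad 0\le j\le\#e .
\end{equation}
\end{definition}

\begin{lemma}\label{gale}
The list $e$ covers $(W,W')$ if and only if $(W-W')_+=\sum_{i=1}^{\#e}\chi_i$,
where $\chi_i$ is a strip of size at most $e_i$.
\end{lemma}

\begin{proof}
This is a form of the Gale--Ryser theorem. Put $D=(W-W')_+$. Consider the network
with capacity $e_i$ from the source to the vertex $i$, capacity $1$ from $i$ to
each $\omega$ in the support of $D$, and capacity $D(\omega)$ from $\omega$ to
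the sink. The strips correspond to integral flows of value $|D|$. The smallest
cut which leaves $j$ of the vertices $i$ on the side of the source has capacity
$\sigma_{\#e-j}(e)+\sum_\omega\min\{j,D(\omega)\}$. This is at least $|D|$
exactly when \eqref{coverineq} holds for $j$. The max-flow min-cut theorem
completes the proof.
\end{proof}

Subtracting a strip need not preserve monotonicity in $k$. This is easily
repaired. For a finitely supported $V:\Omega\to\{0,1,\dots\}$, let $V^*$ be its
nonincreasing rearrangement in $k$, formed separately for each $\lambda$.

\begin{lemma}\label{sort}
If $V-\tilde V$ is a strip, then $V^*-\tilde V^*$ is a strip of the same size.
\end{lemma}

\begin{proof}
On a finite range of $k$ which contains the supports, rearrangement preserves
sums and the inequalities $\tilde V\le V\le\tilde V+1$.
\end{proof}

\section{The completely singular part and the multishift}\label{S:links}

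The lists $x$ and $y$ change by extensions and their reverses. In this section
the effect of an arbitrary sequence of such changes is determined. For a list
$a_1\le\dots\le a_s$, $t\in\dZ$, and $k\ge0$, define
\begin{equation}\label{L}
 L_a(t,k)=\sum_{i\le\min\{k,s\}}(t-a_i)_+
 =\max_{0\le i\le\min\{k,s\}}\big(it-\sigma_i(a)\big).
\end{equation}

\begin{definition}\label{link}
A nondecreasing function $f:\dZ\to\{0,1,\dots\}$ is \emph{$a$-admissible} if
\begin{equation}\label{adm}
 f(t)\le L_a(t,\nabla f(t)),\qquad t\in\dZ .
\end{equation}
A pair of lists $(a,b)$ \emph{links} $x$ to $x'$ if $\#x+\#a=\#x'+\#b$ and
\[
 h_x+f=h_{x'}+g
\]
for some $a$-admissible function $f$ and some $b$-admissible function $g$.
\end{definition}

A link persists if entries of $a$ or $b$ are lowered, if equally many entries
are appended to $a$ and to $b$, or if all four lists are shifted by the same
integer. It can be tested without any search.

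\begin{lemma}\label{recursion}
Let $\#x+\#a=\#x'+\#b$, let all entries lie in $[t_0,t_1]$, and put
$\Delta=h_x-h_{x'}$. Set $f(t_0)=0$. For $t=t_0+1,\dots,t_1$ set
$f(t)=f(t-1)+\kappa$, where $\kappa\ge\max\{0,-\nabla\Delta(t)\}$ is the least
integer with
\[
 f(t-1)+\kappa\le
 \min\big\{L_a(t,\kappa),\ L_b(t,\kappa+\nabla\Delta(t))-\Delta(t)\big\}.
\]
Then $(a,b)$ links $x$ to $x'$ if and only if $\kappa$ exists at every stage.
\end{lemma}

\begin{proof}
The conditions on $\kappa$ express monotonicity and \eqref{adm} at $t$ for $f$
and $g=f+\Delta$. If $f_1$ belongs to a link, then $f_1(t_0)=0$. Since $L_a$ and
$L_b$ are nondecreasing in the second variable, $f(t-1)\le f_1(t-1)$ implies
that $\kappa=f_1(t)-f(t-1)$ satisfies the conditions. So the recursion
continues, with $f\le f_1$. Conversely, extend its result by $f=0$ below $t_0$
and by $\nabla f=\#a$ above $t_1$. Above $t_1$ one then has $\nabla g=\#b$,
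$f\le h_a$, and $g\le h_b$. Hence $f$ and $g$ are admissible.
\end{proof}

\begin{proposition}\label{necessary}
Assume that $x'$ arises from $x$ by extensions by the entries of $a$ and
reversed extensions by the entries of $b$, in any order. Then $(a,b)$ links $x$
to $x'$.
\end{proposition}

\begin{proof}
\emph{Step 1}: There is a vector bundle $\cN$ with surjections onto $\cO(x)$ and
$\cO(x')$, whose kernels have filtrations with the quotients $\cO(a_i)$ and
$\cO(b_i)$, respectively. This follows by induction, starting from
$\cN=\cO(x)$. If the next step is a surjection $\cO(x')\to\cO(x'')$, compose
with it. If it is a surjection $\cO(x'')\to\cO(x')$, replace $\cN$ by the fibre
product of $\cN$ and $\cO(x'')$ over $\cO(x')$. In either case one kernel
acquires the required new quotient and the other one is unchanged.

\medskip\noindent
\emph{Step 2}: Write $\cN=\cO(v)$ and put $f=h_v-h_x$ and $g=h_v-h_{x'}$. With
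the kernel $\cG$ of $\cN\to\cO(x)$ one has
\[
 0\to\cO(x)^\vee(t-1)\to\cN^\vee(t-1)\to\cG^\vee(t-1)\to0 .
\]
The first two sheaves have $h_x(t)$ and $h_v(t)$ independent sections, which
generate subsheaves of ranks $\nabla h_x(t)$ and $\nabla h_v(t)$. Let
$\mathcal I\subset\cG^\vee(t-1)$ be the image of the second of these subsheaves.
Then
\[
 0\le\rank\mathcal I\le\nabla f(t),\qquad 0\le f(t)\le\dim H^0(\mathcal I).
\]
The filtration of $\cG$ induces a filtration of $\mathcal I$ whose quotients
are subsheaves of the line bundles $\cO(t-1-a_i)$. Exactly $\rank\mathcal I$ of
them are nonzero. Thus $\dim H^0(\mathcal I)\le L_a(t,\nabla f(t))$, and $f$ is
$a$-admissible. The argument for $g$ is the same, and
$\#v=\#x+\#a=\#x'+\#b$.
\end{proof}

\begin{proposition}\label{sufficient}
Let $(a,b)$ link $x$ to $x'$, and put $\delta=|x|+|a|-|x'|-|b|$.
\begin{enumerate}
\item[\rm(a)] If $\delta>0$, then $b$ is not empty, and the link persists when
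a largest entry of $b$ is raised by $\delta$. If $\delta<0$, the same holds for
$a$ and $-\delta$.
\item[\rm(b)] If $\delta=0$, then $x'$ arises from $x$ by extensions by the
entries of $a$, followed by reversed extensions by the entries of $b$, each in
a suitable order.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ and $g$ be as in Definition~\ref{link}.

\medskip\noindent
\emph{Step 1}: Three properties of admissible functions are needed. First,
$L_a(t+1,k)\le L_a(t,k)+k$, so that \eqref{adm} at $t+1$ gives
\begin{equation}\label{back}
 f(t)\le L_a(t,\nabla f(t+1)).
\end{equation}
Secondly, let $f(t)>L_a(t,k)$. By \eqref{adm} and \eqref{back}, both
$\nabla f(t)$ and $\nabla f(t+1)$ exceed $k$, and so $f(t+1)>L_a(t+1,k)$.
By induction,
\begin{equation}\label{zone}
 f(t)>L_a(t,k)\quad\Longrightarrow\quad\nabla f(t')>k\ \text{ for all }t'\ge t.
\end{equation}
Thirdly, $L_a(t,k)$ increases strictly with $k$ until it reaches $h_a(t)$.
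Hence the inequality \eqref{adm} at $t$ survives if $f(t)$ is raised to any
value not exceeding $h_a(t)$, while $f(t-1)$ is kept.

\medskip\noindent
\emph{Step 2}: To prove (a), let $\delta>0$ and $s=\#b$. From $f\le h_a$ one
obtains
\begin{equation}\label{asym}
 g(t)\le st-|b|-\delta\qquad\text{for large }t,
\end{equation}
so $s\ge1$. Let $\hat b$ be the raised list. Then $L_{\hat b}(t,k)=L_b(t,k)$ for
$k<s$. This gives the required inequality wherever $g(t)\le L_b(t,s-1)$. At any
other $t$, \eqref{zone} shows that $\nabla g\ge s$ from $t$ on. So
\eqref{asym} holds at $t$, and
$g(t)\le st-|\hat b|\le L_{\hat b}(t,\nabla g(t))$. The case $\delta<0$ is
symmetric.

\medskip\noindent
\emph{Step 3}: From now on let $\delta=0$. It will be shown that
$\Phi=h_x+f=h_{x'}+g$ may be assumed convex. Let $t_1$ be at least as large as
all entries. For $t\ge t_1$ one has $h_x+h_a=h_{x'}+h_b$. By the third property
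in Step~1 one may therefore replace $f,g$ by $h_a,h_b$ for $t\ge t_1$. There are
finitely many pairs $f,g$ of this form. Choose one which is maximal in the
pointwise order.

Suppose that $\nabla\Phi(t)>\nabla\Phi(t+1)$. As $h_x$ is convex,
$\kappa=\nabla f(t)$ exceeds $\nabla f(t+1)$. In particular, $\kappa\ge1$ and
$t\le t_1$. By \eqref{back} one has $f(t)\le L_a(t,\kappa-1)$, and hence
\[
 f(t-1)+1=f(t)-(\kappa-1)\le L_a(t-1,\kappa-1)\le h_a(t-1).
\]
So $f$ remains admissible if $f(t-1)$ is raised by one. The same holds for $g$,
which contradicts maximality.

\medskip\noindent
\emph{Step 4}: Let $a_1\le\dots\le a_s$ be the entries of $a$, and define
\[
 \Phi_k=\max\{h_x,\ \Phi-L_a(\cdot,k)\},\qquad 0\le k\le s .
\]
Then $\Phi_0=\Phi$ and $\Phi_s=h_x$. If $\Phi_k(t)>h_x(t)$, then
$L_a(t,k)<f(t)\le h_a(t)$. This forces $t>a_{k+1}$, so $L_a(\cdot,k)$ is affine
on $[t-1,\infty)$. Thus at every $t$ the function $\Phi_k$ is touched from below
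by a function with nonnegative second difference at $t$. Consequently $\Phi_k$
is convex, and $\Phi_k=h_{x^k}$ for a list $x^k$. For $1\le k\le s$ consider
\[
 \varphi(t)=\Phi_{k-1}(t)-\Phi_k(t)
 =\min\big\{(f(t)-L_a(t,k-1))_+,\ (t-a_k)_+\big\}.
\]
Both functions in the minimum vanish up to some point and increase strictly
from there on; for the first one this is due to \eqref{zone}. Hence the same is
true for $\varphi$. Moreover, $\varphi(t)=t-a_k$ for large $t$.

\medskip\noindent
\emph{Step 5}: The list $x^{k-1}$ extends $x^k$ by $a_k$. To see this, let $t_0$
be the last zero of $\varphi$. The two lists have the same entries below $t_0$,
and these may be discarded. Let $\tilde v_1\le\dots\le\tilde v_{l+1}$ and
$v_1\le\dots\le v_l$ be the remaining entries of $x^{k-1}$ and $x^k$. From
$\nabla\varphi(v_i+1)\ge1$ it follows that $\tilde v_{i+1}\le v_i$. The
$l\times(l+1)$ matrix with $\xi^{v_i-\tilde v_i}$ in position $(i,i)$, with
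$\eta^{v_i-\tilde v_{i+1}}$ in position $(i,i+1)$, and with zeros elsewhere, has
full rank at every point. It defines a surjection $\cO(\tilde v)\to\cO(v)$,
whose kernel is a line bundle of degree $|\tilde v|-|v|=a_k$.

Thus extensions by the entries of $a$ lead from $x$ to the list $x^0$ with
$h_{x^0}=\Phi$. In the same way, extensions by the entries of $b$ lead from $x'$
to $x^0$. This proves (b).
\end{proof}

\section{The interaction of the three parts}\label{S:schemes}

\begin{definition}\label{scheme}
A \emph{scheme} from $(x,W,y)$ to $(x',W',y')$ is a quadruple $(a,b,c,d)$ of
lists of nonnegative integers such that
\begin{enumerate}
\item[\rm(S1)] $a\cup c$ covers $(W,W')$, and $b\cup d$ covers $(W',W)$;
\item[\rm(S2)] $(a,b)$ links $x$ to $x'$, and $(c,d)$ links $y$ to $y'$.
\end{enumerate}
Its \emph{cost} is $\max\{\#b+\#c,\ \#a+\#d\}$.
\end{definition}

Both links in (S2) profit from small entries, whereas (S1) limits their joint
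supply. It will now be shown that this competition encodes satisfiability. The
following auxiliary problem serves as an intermediate stage.

Let $M\ge1$ and $s=2M+1$. The data are positive integers $\ell_i,\bar\ell_i$ for
$1\le i\le M$, and integers
\[
 0\le R_1\le\dots\le R_s=M,\quad 0\le\bar R_1\le\dots\le\bar R_s=M,\quad
 0\le\gamma_j\le\gamma_s=:\gamma .
\]
One asks for $z\in\{0,1\}^M$ such that, for $1\le j\le s$,
\begin{equation}\label{ladder}
 U_j+\bar U_j\le\gamma_j,\quad\text{where}\quad
 U_j=\sum_{i\le R_j}\ell_iz_i,\quad
 \bar U_j=\sum_{i\le\bar R_j}\bar\ell_i(1-z_i).
\end{equation}

\begin{lemma}\label{sat}
Solvability of \eqref{ladder} is NP-hard, even with all data written in unary.
\end{lemma}

\begin{proof}
Consider an instance of 3-SAT with variables $v_1,\dots,v_\nu$ and three
different variables in each clause; see \cite{GJ}. Write down the sequence of
clauses $\nu+1$ times. To each clause of this long sequence attach a block of
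$2\nu$ consecutive indices, labelled $v_1,\neg v_1,\dots,v_\nu,\neg v_\nu$. Let
$M$ be the total number of indices. Put $\varepsilon_i=1$ if the negation of the
label of $i$ occurs in the clause of its block, and $\varepsilon_i=0$ otherwise.
Define
\[
 \ell_i=7+\varepsilon_i,\qquad\bar\ell_i=14+\varepsilon_i,\qquad
 e(i)=z_1+\dots+z_i-\lfloor i/2\rfloor .
\]
For each $1\le j\le M+2\nu$, except for odd $j<2\nu$, put $R=\min\{j,M\}$ and
$\bar R=(j-2\nu)_+$, and require
\begin{equation}\label{window}
 7\big(e(R)-2e(\bar R)\big)+\sum_{\bar R<i\le R}\varepsilon_iz_i\le
 \begin{cases}2&\text{if $(\bar R,R]$ is a block},\\6&\text{otherwise}.\end{cases}
\end{equation}
After a constant is added to both sides, this has the form \eqref{ladder}. The
sum in \eqref{window} lies between $0$ and $6$, as it involves at most two
blocks.

Given a truth assignment, let $z_i$ be the truth value of the label of $i$. Then
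$e(i)=0$ for even $i$ and $e(i)=z_i$ for odd $i$, so that $e(R)\le2e(\bar R)$ in
all cases. Hence \eqref{window} fails only on blocks whose clause is violated.
Thus a satisfying assignment solves the system. In any case, each single
inequality has a solution, so the bounds $\gamma_j$ are nonnegative.

Conversely, \eqref{window} implies $e(R)\le2e(\bar R)$. Ascending induction
gives $e(i)\le0$ for even $i$. The last inequality gives $e(M)\ge0$, and
descending induction, with $j=i+2\nu$, gives $e(i)\ge0$ for even $i$. Hence each
block encodes a truth assignment, and this assignment satisfies the clause of
the block. For odd $j$ between $2\nu$ and $M$ one obtains $z_j\le z_{j-2\nu}$.
So the assignment changes at most $\nu$ times. It is constant on one of the
$\nu+1$ copies of the formula, which is therefore satisfiable.

There are $M+\nu\le s$ inequalities. Repeat the last one until there are $s$ of
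them, and replace $\gamma_j$ by $\min\{\gamma_j,\gamma_s\}$. The solutions do
not change, since $U_j+\bar U_j$ is nondecreasing in $j$.
\end{proof}

The data of \eqref{ladder} will now be turned into two types. Put
$\Lambda=2\gamma+1$, and let $\mu$ consist of the $2s$ numbers $\Lambda(2j-2)$
and $2\Lambda j$, $1\le j\le s$. Let $W$ describe Jordan chains of lengths
$\mu_i$ at $0$, and let $W'$ describe Jordan chains of the same lengths at $1$;
the length zero is ignored. For a list $e$ with $2s$ entries, covering $(W,W')$
and covering $(W',W)$ both mean that
\begin{equation}\label{pool}
 \sigma_k(e)\ge\sigma_k(\mu),\quad 1\le k\le2s.
 \qquad\text{Note that}\quad\sigma_{2j}(\mu)=2\Lambda j^2 .
\end{equation}

Next define a walk $(j(t),k(t))$, $t\in\dZ$. It is at $(0,0)$ for
$t\le\tau:=\Lambda(s+1)^2$. From time $\tau+1$ on it visits
\[
 (1,0),(1,1),\dots,(1,2R_1+1),(2,2R_1+1),\dots,(2,2R_2+1),(3,2R_2+1),\dots,(s,s),
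\]
each move raising one coordinate by one. For $1\le i\le M$ exactly one visited
point has $k=2i$. After arriving there, the walk rests for $\ell_i$ further
steps. At $(s,s)$ it rests forever, and at each other point for $\gamma+1$
further steps. Put
\[
 f^\circ(t)=j(t)\,t-\Gamma_{j(t)},\qquad g^\circ(t)=k(t)\,t-D_{k(t)},
\]
where $\Gamma_0=D_0=0$ and, for $j,k\ge1$,
\[
 \Gamma_j=\Lambda j^2+\gamma_j,\qquad
 D_k=\begin{cases}\Lambda k^2+\gamma,&k\text{ odd},\\
 \Lambda k^2-1,&k\text{ even}.\end{cases}
\]
The function $g^\circ-f^\circ$ has finite support. Taking the positive and the
negative part of its second difference as multiplicities, one obtains lists $x$
and $x'$ with entries at least $\tau$ such that
\[
 h_x-h_{x'}=g^\circ-f^\circ,\qquad\#x=\#x',\qquad|x|=|x'| .
\]
Define $y$ and $y'$ in the same way from $\bar\ell_i$, $\bar R_j$, and
$\bar\Gamma_j=\bar D_j=\Lambda j^2$. Objects which belong to this second
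construction carry a bar. By \eqref{dims}, $(x,W,y)$ and $(x',W',y')$ are types
of relations in the same space. Its dimension and the time needed for the
construction are polynomial in the unary size of the data. In every scheme
between these types, $\#a=\#b$ and $\#c=\#d$.

\begin{proposition}\label{encode}
For these two types the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a scheme of cost at most $2s$;
\item[\rm(ii)] the system \eqref{ladder} has a solution;
\item[\rm(iii)] there is a scheme with $\#a=\#b=\#c=\#d=s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (iii) implies (i). Steps 1 and 2 show that (i) implies (ii), and Steps 3
and 4 show that (ii) implies (iii).

\medskip\noindent
\emph{Step 1}: Let $f,g$ belong to the link $(a,b)$, and put
$u=f-f^\circ=g-g^\circ$. The function $u$ is nonnegative and nondecreasing. For
$t\le\tau$ this holds because $u=f$. For $t>\tau$ argue by induction. At least
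one coordinate of the walk is the same at $t-1$ and at $t$. Suppose that
$j(t)=j(t-1)=j$. If $j=0$, then $\nabla u(t)=\nabla f(t)\ge0$. If $j\ge1$, then
the choice of $\tau$ gives
\[
 f(t)\ge f(t-1)\ge j(t-1)-\Gamma_j>(j-1)t .
\]
As the entries of $a$ are nonnegative, the maximum in \eqref{L} for
$L_a(t,\nabla f(t))$ is attained at an index $i\ge j$. Hence $\#a\ge j$ and
$\nabla u(t)=\nabla f(t)-j\ge0$. If $\nabla u(t)=0$, then $i=j$. The same
argument applies to $g$ and $b$ if $k(t)=k(t-1)=k$. In particular, at a resting
step at $(j,k)$ with $j,k\ge1$,
\begin{equation}\label{pass}
 \nabla u(t)=0\quad\Longrightarrow\quad
 u(t)+\sigma_j(a)\le\Gamma_j,\quad u(t)+\sigma_k(b)\le D_k .
\end{equation}
The corresponding statements hold for $\bar u$, $c$, and $d$.

\medskip\noindent
\emph{Step 2}: By Step 1 all four lists have at least $s$ entries, and by (i)
they have exactly $s$. Thus \eqref{pool} gives
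\begin{equation}\label{pool2}
 \sigma_j(a)+\sigma_j(c)\ge2\Lambda j^2,\qquad
 \sigma_k(b)+\sigma_k(d)\ge2\Lambda k^2 .
\end{equation}
For large $t$, the inequality $f\le h_a$ reads $u(t)\le\Gamma_s-\sigma_s(a)$.
Adding its barred version yields $u+\bar u\le\gamma$.

Put $z_i=1$ if $\nabla u>0$ at all $\ell_i$ resting steps with $k=2i$, and
$z_i=0$ otherwise. Define $\bar z_i$ likewise. If $z_i=\bar z_i=0$, then
\eqref{pass} gives $\sigma_{2i}(b)+\sigma_{2i}(d)\le2\Lambda(2i)^2-1$, contrary
to \eqref{pool2}. Therefore $\bar z_i\ge1-z_i$.

Since $0\le u\le\gamma$, some resting step at $(j,2R_j+1)$ has $\nabla u(t)=0$.
At this time $u(t)\ge U_j$, so that $U_j+\sigma_j(a)\le\Lambda j^2+\gamma_j$ by
\eqref{pass}. In the same way $\bar U_j+\sigma_j(c)\le\Lambda j^2$. Together
with \eqref{pool2} this proves \eqref{ladder}.

\medskip\noindent
\emph{Step 3}: Let $z$ solve \eqref{ladder}. Put $\alpha_0=\beta_0=0$ and
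\[
 \alpha_j=\gamma_j-U_j,\qquad\beta_k=\alpha_s\ \ (k\text{ odd}),\qquad
 \beta_{2i}=\begin{cases}\gamma,&z_i=1,\\-\gamma-1,&z_i=0.\end{cases}
\]
Then $\bar U_j\le\alpha_j\le\gamma$. For $1\le j\le s$ let
\begin{align*}
 a_j&=\Lambda(2j-1)+(\alpha_j-\alpha_{j-1}),&
 c_j&=\Lambda(2j-1)-(\alpha_j-\alpha_{j-1}),\\
 b_j&=\Lambda(2j-1)+(\beta_j-\beta_{j-1}),&
 d_j&=\Lambda(2j-1)-(\beta_j-\beta_{j-1}).
\end{align*}
These numbers lie in $[\Lambda(2j-2),2\Lambda j]$, and $a_j+c_j=b_j+d_j$ is the
sum of the endpoints. Hence $a\cup c$ and $b\cup d$ satisfy \eqref{pool}, which
is (S1). Each of the four sequences is nondecreasing, so its $\sigma_j$ equals
$\Lambda j^2\pm\alpha_j$ or $\Lambda j^2\pm\beta_j$, respectively.

\medskip\noindent
\emph{Step 4}: Let $u(t)$ count the resting steps up to time $t$ at points with
$k=2i$ and $z_i=1$. Let $\bar u(t)$ count those of the second walk at points
with $k=2i$ and $z_i=0$. It remains to check that $f=f^\circ+u$ and
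$g=g^\circ+u$, and their barred versions, are admissible. The functions $f$ and
$g$ vanish as long as $j=0$ or $k=0$, respectively. Afterwards $\nabla f\ge j$
and $\nabla g\ge k$. By the choice of $\tau$, the inequality is strict when the
coordinate in question has just been raised. So, by \eqref{L}, the inequalities
\[
 u+\sigma_j(a)\le\Gamma_j,\quad\bar u+\sigma_j(c)\le\bar\Gamma_j,\quad
 u+\sigma_k(b)\le D_k,\quad\bar u+\sigma_k(d)\le\bar D_k
\]
are sufficient, each taken at the current point of its own walk.

The first two hold since $u\le U_j$ and $\bar u\le\bar U_j\le\alpha_j$. For odd
$k$ the last two hold since $u\le U_s$ and $\bar u\le\alpha_s$. Now let $k=2i$.
As $u,\bar u\le\gamma$, the third inequality holds if $z_i=0$ and the fourth one
holds if $z_i=1$. If $z_i=1$, then $\nabla g\ge k+1$ during the whole stay at
this point, and
\[
 g(t)\le kt-\Lambda k^2+\gamma+1\le(k+1)t-\sigma_{k+1}(b)\le L_b(t,k+1),
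\]
because $t>\tau$ and $k+1\le s$. If $z_i=0$, the same argument applies to
$\bar g$ and $d$. This proves (S2).
\end{proof}

\section{Main result: decomposition up to given rank}\label{S:main}

The results for relations and for pencils follow from a single theorem on
common subpencils. To state it, allow some entries of $a,b,c,d$ to be
\emph{marked}; these stand for row operations. Let $a^\bullet$ be the number of
marked entries of $a$, and let $a^\pm$ arise by adding $\pm1$ to the marked
entries. For pencils $P$ and $P'$ with $m$ and $m'$ rows, of types $(x,W,y)$ and
$(x',W',y')$, a \emph{marked scheme} is a quadruple of marked lists of
nonnegative integers which satisfies (S1) and
\begin{enumerate}
\item[(S2$'$)] $(a^-,b^-)$ links $x$ to $x'$, and $(c^+,d^+)$ links $y$ to $y'$;
\item[(S3)] $m-a^\bullet-d^\bullet=m'-b^\bullet-c^\bullet$.
\end{enumerate}

\begin{theorem}\label{common}
Let $P$ be an $m\times n$ pencil, let $P'$ be any pencil, and let $p,q\ge0$.
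Then $P$ and $P'$ have a common subpencil with at least $m-p$ rows and at least
$n-q$ columns if and only if there is a marked scheme with
\begin{equation}\label{costs}
 a^\bullet+d^\bullet\le p,\qquad(\#b-b^\bullet)+(\#c-c^\bullet)\le q .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1}: Given a common subpencil, pass from $P$ to it by single deletions,
and then to $P'$ by appending single rows and columns. For each operation record
the strip size $w$ from Proposition~\ref{onestep}. Put it into $a$ for (i) and
(ii), into $b$ for their reverses, into $c$ for (iii) and (iv), and into $d$ for
their reverses. Mark the entries which come from row operations. The left-hand
sides in \eqref{costs} count the deleted rows and columns, and
$b^\bullet+c^\bullet$ counts the appended rows. This gives \eqref{costs} and
(S3). Proposition~\ref{necessary} gives (S2$'$). The strips belonging to
$a\cup c$ add up to at least $(W-W')_+$, and those belonging to $b\cup d$ to at
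least $(W'-W)_+$. After shrinking them, Lemma~\ref{gale} gives (S1).

\medskip\noindent
\emph{Step 2}: Conversely, let a marked scheme with \eqref{costs} be given.
Attach a strip to each entry according to Lemma~\ref{gale}, and lower the entry
to the size of its strip. The links persist, and now
$|a|+|c|-|b|-|d|=|W|-|W'|$. Together with (S3) this shows that
\[
 \delta:=|x|+|a^-|-|x'|-|b^-|=-\big(|y|+|c^+|-|y'|-|d^+|\big).
\]
Let $\chi$ be a strip of size $|\delta|$ which consists of pairs $(0,k)$ outside
the supports of $W$ and $W'$. If $\delta>0$, raise one entry of $b$ and one entry
of $c$ by $\delta$, as Proposition~\ref{sufficient}(a) permits, and add $\chi$
to their two strips. If $\delta<0$, do the same with $a$, $d$, and $-\delta$.
Now Proposition~\ref{sufficient}(b) applies to both links.

\medskip\noindent
\emph{Step 3}: Carry out the resulting extensions and reversed extensions in the
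order $a,b,c,d$ if $\delta\ge0$, and in the order $c,d,a,b$ if $\delta<0$. All
lists between $x$ and $x'$ have entries $\ge-1$, and all lists between $y$ and
$y'$ have entries $\ge0$. At the same time, starting from $W$, subtract the strip
of each entry of $a$ and $c$, and add the strip of each entry of $b$ and $d$. On
the support of $\chi$ the value goes from $0$ to $1$ and back to $0$. Elsewhere
it moves monotonically from $W$ to $W'$. So all intermediate functions are
nonnegative, and the last one is $W'$.

Replace them by their rearrangements. By Lemma~\ref{sort} one obtains a sequence
of formal steps from $(x,W,y)$ to $(x',W',y')$. Its numbers of row and column
deletions are the left-hand sides in \eqref{costs}. Now apply
Lemma~\ref{formal}.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a linear relation of type $(x,W,y)$ in a finite-dimensional space
$\sH$, let $(x',W',y')$ be any type of linear relations in $\sH$, and let
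$r\ge0$. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] there is a linear relation $A'$ in $\sH$ with $r(A,A')\le r$ whose
Jordan-like decomposition has the type $(x',W',y')$;
\item[\rm(ii)] there is a scheme of cost at most $r$ from $(x,W,y)$ to
$(x',W',y')$.
\end{enumerate}
In other words, \eqref{mainformula} holds with the minimum taken over all
schemes.
\end{theorem}

\begin{proof}
Fix a relation $A'$ of type $(x',W',y')$. By \eqref{dims} and (S2), every scheme
satisfies $\dim A-(\#b+\#c)=\dim A'-(\#a+\#d)$. Hence it suffices to show that
\begin{equation}\label{inter}
 \dim(A\cap TA'T^{-1})\ge\dim A-q\quad\text{for some invertible }T
\end{equation}
if and only if there is a scheme with $\#b+\#c\le q$.

A subpencil of $P_A$ with $\dim\sH$ rows is, up to strict equivalence, the pencil
of a subspace of $A$. Two relations in $\sH$ have strictly equivalent pencils
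exactly when they are strictly equivalent. Thus \eqref{inter} says that $P_A$
and $P_{A'}$ have a common subpencil with $\dim\sH$ rows and at least $\dim A-q$
columns. Apply Theorem~\ref{common} with $p=0$. Since $m=m'$, the conditions
$a^\bullet=d^\bullet=0$ and (S3) mean that no entry is marked.
\end{proof}

For $r=0$ all four lists are empty. Then (S1) says that $W=W'$, and (S2) says
that $x=x'$ and $y=y'$, in accordance with \cite{BSTW}. In the following case no
lists need to be chosen for any $r$.

\begin{corollary}\label{explicit}
Let $A$ and $A'$ be relations in $\sH$ of types $(x,W,y)$ and $(x,W',y')$. Put
$s=r-(\dim A'-\dim A)_+$ and $s'=r-(\dim A-\dim A')_+$. Then
$r(A,TA'T^{-1})\le r$ for some invertible $T$ if and only if $-s'\le W-W'\le s$
on $\Omega$ and the pair $(c^\circ,d^\circ)$ given by
\begin{align*}
 c^\circ_j&=\#\{\omega\in\Omega:\,W(\omega)-W'(\omega)\ge j\},&&1\le j\le s,\\
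 d^\circ_j&=\#\{\omega\in\Omega:\,W'(\omega)-W(\omega)\ge j\},&&1\le j\le s',
\end{align*}
links $y$ to $y'$.
\end{corollary}

\begin{proof}
In a scheme $(a,b,c,d)$ one now has $\#a=\#b$. Hence
$(\emptyset,\emptyset,a\cup c,b\cup d)$ is a scheme of the same cost. After
appending zeros, it suffices to consider schemes $(\emptyset,\emptyset,c,d)$
with $\#c=s$ and $\#d=s'$. By \eqref{coverineq}, $c$ covers $(W,W')$ if and only
if $W-W'\le s$ and $\sigma_k(c)\ge\sigma_k(c^\circ)$ for all $k$. In that case
$L_c\le L_{c^\circ}$ by \eqref{L}, so $c$ may be replaced by $c^\circ$. The same
applies to $d$.
\end{proof}

\begin{corollary}\label{pencils}
Let $P$ and $P'$ be arbitrary pencils.
\begin{enumerate}
\item[\rm(a)] If they have the same size, then the least rank of $P-Q$, with $Q$
strictly equivalent to $P'$, is the least value of $\#b+\#c$ in a marked scheme.
\item[\rm(b)] $P$ is a subpencil of $P'$ if and only if there is a marked scheme
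in which precisely the entries of $b$ and $c$ are marked.
\end{enumerate}
\end{corollary}

\begin{proof}
The Kronecker form of $P-Q$ shows that, in suitable bases, its nonzero entries
are contained in the union of $p$ rows and $q$ columns with $p+q=\rank(P-Q)$.
Deleting these gives a common subpencil of size $(m-p)\times(n-q)$. Conversely,
if such a subpencil is put in the same position in both pencils, their
difference has rank at most $p+q$. For $m=m'$ the left-hand sides in
\eqref{costs} add up to $\#b+\#c$, by (S3). This proves (a). Part (b) is the case
$p=q=0$ of Theorem~\ref{common}.
\end{proof}

In the last theorem the input consists of types, with all lengths written in
unary and the eigenvalues given as labels. Thus complexity is measured against
the size of the matrices.

\begin{theorem}\label{np}
Each of the following problems is NP-complete:
\begin{enumerate}
\item[\rm(a)] given relations $A,A'$ in $\sH$ and $r$, decide whether
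$r(A,TA'T^{-1})\le r$ for some invertible $T$;
\item[\rm(b)] given pencils $P,P'$ of the same size and $r$, decide whether
$\rank(P-Q)\le r$ for some $Q$ strictly equivalent to $P'$;
\item[\rm(c)] given pencils $P,P'$, decide whether $P$ is a subpencil of $P'$.
\end{enumerate}
This remains true if the first Jordan part has only the eigenvalue $0$ and the
second one has only the eigenvalue $1$.
\end{theorem}

\begin{proof}
For pencils of sizes $m\times n$ and $m'\times n'$, Step~1 of the proof of
Theorem~\ref{common} produces a marked scheme with at most $m+n+m'+n'$ entries,
each at most $\max\{m,m'\}$. It can be verified in polynomial time by
\eqref{coverineq} and Lemma~\ref{recursion}. So the problems are in NP.

Now use the types constructed in Section~\ref{S:schemes}. The hardness of (a)
follows with $r=2s$ from Lemma~\ref{sat}, Proposition~\ref{encode}, and
Theorem~\ref{main}.

For (b) take $r=2s$ and pencils of types $(x-1,W,y)$ and $(x'-1,W',y')$. A scheme
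as in Proposition~\ref{encode}(iii) becomes a marked scheme for them if all
entries of $a$ and $b$ are marked. Conversely, in a marked scheme with
$\#b+\#c\le2s$ the pair $(a^-+1,b^-+1)$ links $x$ to $x'$, and $(c^+,d^+)$ links
$y$ to $y'$. Lowering entries shows that $(a,b,c,d)$ is a scheme as in
Proposition~\ref{encode}(i). Now use Corollary~\ref{pencils}(a).

For (c) take pencils of types $(x,W,y+1)$ and $(x',W'',y'+1)$, where $W''$
describes $2s$ Jordan blocks at $1$ of sizes $\mu+1$. Then $m'-m=2s$. Let
precisely the entries of $b$ and $c$ be marked. Condition (S2$'$) says that
$(a,b-1)$ links $x$ to $x'$ and that $(c,d-1)$ links $y$ to $y'$. Condition (S3)
says that $\#b+\#c=2s$, so $a\cup c$ and $b\cup d$ have $2s$ entries each.
Finally, (S1) says that $a\cup c$ and $(b-1)\cup(d-1)$ satisfy \eqref{pool}; in
particular, their entries are nonnegative. Hence these marked schemes
correspond to the schemes $(a,b-1,c,d-1)$ of cost $2s$ for the original types.
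Corollary~\ref{pencils}(b) and Proposition~\ref{encode} complete the proof.
\end{proof}

\begin{remark}
For fixed $r$, problems (a) and (b) can be solved in polynomial time, since only
schemes with at most $2r$ entries, each bounded by the number of rows, need to
be tried. For unrestricted $r$, Theorem~\ref{np} excludes a criterion that can
be evaluated in polynomial time, unless $\mathrm P=\mathrm{NP}$. Unless
$\mathrm{NP}=\mathrm{coNP}$, it also excludes an exponentially long system of
inequalities in which each inequality can be specified and checked in
polynomial time.
\end{remark}

\begin{remark}
Theorems~\ref{common} and~\ref{main} and Corollary~\ref{pencils} extend to an
arbitrary field. Let $\lambda$ run through the closed points of the projective
line, count $(\lambda,k)$ with weight $\deg\lambda$ in $|W|$ and in the size of a
strip, and take the property in Lemma~\ref{gale} as the definition of covering.
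The proofs then apply unchanged, since the fact that all weights are one was
used only to express this property by \eqref{coverineq}. The hard instances
involve only the eigenvalues $0$ and $1$, so the three problems are NP-hard over
every field.
\end{remark}

\begin{remark}
Several tools have predecessors. Extension by one integer corresponds to the
one-step generalized majorization of completion theory. Dodig and Sto\v{s}i\'c
decomposed generalized majorizations into such steps \cite{DS10} and
characterized the existence of a partition that satisfies two generalized
majorizations \cite{DS22}. Section~\ref{S:links} is a counterpart of these
results in terms of the functions $h_x$. The connection with extensions of
Kronecker modules is described in \cite{Sz}, and the passage from perturbations
to common subpencils is used in \cite{BR20,DS20,DS25c}. The repetition of a
formula in Lemma~\ref{sat} is a device from \cite{LMS}. What is new here is the
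joint treatment of all three parts for any number of operations, and the
hardness theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMRT} I.~Baraga\~na, F.~Mart\'{\i}nez Per\'{\i}a, A.~Roca, and
C.~Trunk, \emph{The rank-one perturbation problem for linear relations},
Preprint M 23/12, Technische Universit\"at Ilmenau, 2023.

\bibitem{BR19} I.~Baraga\~na and A.~Roca, \emph{Weierstrass structure and
eigenvalue placement of regular matrix pencils under low rank perturbations},
SIAM J. Matrix Anal. Appl. 40 (2019).

\bibitem{BR20} I.~Baraga\~na and A.~Roca, \emph{Rank-one perturbations of matrix
pencils}, arXiv:1912.08540.

\bibitem{BSTW} T.~Berger, H.~de Snoo, C.~Trunk, and H.~Winkler, \emph{A
Jordan-like decomposition for linear relations in finite-dimensional spaces},
arXiv:2209.14234.

\bibitem{BTW} T.~Berger, C.~Trunk, and H.~Winkler, \emph{Linear relations and
the Kronecker canonical form}, Linear Algebra Appl. 488 (2016).

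\bibitem{D10} M.~Dodig, \emph{Explicit solution of the row completion problem
for matrix pencils}, Linear Algebra Appl. 432 (2010).

\bibitem{DS10} M.~Dodig and M.~Sto\v{s}i\'c, \emph{On convexity of polynomial
paths and generalized majorizations}, Electron. J. Combin. 17 (2010).

\bibitem{DS19} M.~Dodig and M.~Sto\v{s}i\'c, \emph{The general matrix pencil
completion problem: a minimal case}, SIAM J. Matrix Anal. Appl. 40 (2019),
347--369.

\bibitem{DS20} M.~Dodig and M.~Sto\v{s}i\'c, \emph{Rank one perturbations of
matrix pencils}, SIAM J. Matrix Anal. Appl. 41 (2020), 1889--1911.

\bibitem{DS22} M.~Dodig and M.~Sto\v{s}i\'c, \emph{Double generalized
majorization}, Electron. J. Combin. 29 (2022).

\bibitem{DS23} M.~Dodig and M.~Sto\v{s}i\'c, \emph{Bounded rank perturbations of
quasi-regular pencils over arbitrary fields}, SIAM J. Matrix Anal. Appl. 44
(2023), 1879--1907.

\bibitem{DS25a} M.~Dodig and M.~Sto\v{s}i\'c, \emph{Bounded rank perturbations
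of matrix pencils without nontrivial invariant factors}, Linear Multilinear
Algebra 73 (2025).

\bibitem{DS25b} M.~Dodig and M.~Sto\v{s}i\'c, \emph{Minimal rank perturbations
of matrix pencils}, Linear Algebra Appl. 721 (2025), 81--101.

\bibitem{DS25c} M.~Dodig and M.~Sto\v{s}i\'c, \emph{Is the bounded rank
perturbations problem for matrix pencils just a completion problem?},
Electron. J. Linear Algebra 41 (2025), 491--510.

\bibitem{G} F.~R.~Gantmacher, \emph{The Theory of Matrices}, Vol.~II, Chelsea,
New York, 1959.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability},
Freeman, San Francisco, 1979.

\bibitem{GMPT} H.~Gernandt, F.~Mart\'{\i}nez Per\'{\i}a, F.~Philipp, and
C.~Trunk, \emph{On characteristic invariants of matrix pencils and linear
relations}, arXiv:2203.08296.

\bibitem{LMPTW} L.~Leben, F.~Mart\'{\i}nez Per\'{\i}a, F.~Philipp, C.~Trunk, and
H.~Winkler, \emph{Finite rank perturbations of linear relations and matrix
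pencils}, Complex Anal. Oper. Theory 15 (2021).

\bibitem{LMZZ} J.~J.~Loiseau, S.~Mondi\'e, I.~Zaballa, and P.~Zagalak,
\emph{Assigning the Kronecker invariants of a matrix pencil by row or column
completions}, Linear Algebra Appl. 278 (1998), 327--336.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh, \emph{Known algorithms on
graphs of bounded treewidth are probably optimal}, ACM Trans. Algorithms 14
(2018).

\bibitem{SSW} A.~Sandovici, H.~de Snoo, and H.~Winkler, \emph{The structure of
linear relations in Euclidean spaces}, Linear Algebra Appl. 397 (2005).

\bibitem{Silva} F.~C.~Silva, \emph{The rank of the difference of matrices with
prescribed similarity classes}, Linear Multilinear Algebra 24 (1988).

\bibitem{Sz} Cs.~Sz\'ant\'o, \emph{Combinatorial aspects of extensions of
Kronecker modules}, arXiv:1409.0338.

\bibitem{Zaballa} I.~Zaballa, \emph{Pole assignment and additive perturbations
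of fixed rank}, SIAM J. Matrix Anal. Appl. 12 (1991).

\end{thebibliography}

\end{document}
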